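# Minimax confidence intervals in sparse regression from two elementary lemmas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Guo determined the minimax expected length of confidence intervals for linear functionals in sparse regression with unknown design covariance. They also showed that this length cannot adapt to the sparsity. We give a short, self-contained proof of both results, for sparse and dense loadings together. The upper bound applies a Student-$t$ tail bound three times and needs no Lasso theory or restricted eigenvalues. The lower bound plants a mean shift in one column at a time and needs no determinants or overlap distributions.

## 1. The theorem

We observe $(X,y)$, where
$$y=X\beta+\varepsilon .$$
The $n\times p$ matrix $X$ has i.i.d. $N(0,\Sigma)$ rows, and $\varepsilon\sim N(0,\sigma^2I_n)$ is independent of $X$. For constants $M>1$ and $\bar\sigma>0$, let
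$$\Theta(k)=\{\theta=(\beta,\Sigma,\sigma):\ \|\beta\|_0\le k,\ \ M^{-1}I\preceq\Sigma\preceq MI,\ \ 0<\sigma\le\bar\sigma\}.$$

Fix $\alpha\in(0,\frac12)$ and a loading $\xi\in\mathbb R^p\setminus\{0\}$. Call an interval $\mathrm{CI}=\mathrm{CI}(X,y)$ *honest* if $P_\theta(\xi^\top\beta\in\mathrm{CI})\ge1-\alpha$ for every $\theta\in\Theta(k)$. Write $|\mathrm{CI}|$ for its length, and put
$$L^*(k_1,k)=\inf_{\mathrm{CI}\text{ honest}}\ \sup_{\theta\in\Theta(k_1)}E_\theta|\mathrm{CI}|.$$
Thus $L^*(k,k)$ is the minimax expected length. For $k_1<k$, the quantity $L^*(k_1,k)$ measures how far an honest interval can adapt to sparser signals.

Fix further constants $A\ge1$, $\zeta\in(0,1]$ and $0\le2\gamma<\gamma'\le1$. Assume
$$p\ge2,\qquad 1\le k\le\min\{Ap^\gamma,\ An/\log p,\ n/4,\ p\}.\tag{1}$$
We consider two kinds of loading, each with its own rate $r$.

- **(S) Sparse.** Here $\|\xi\|_0\le Ak$, and
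$$r=\|\xi\|_2\Big(\frac1{\sqrt n}+\frac{k\log p}n\Big).$$
- **(D) Dense.** Here at least $p^{\gamma'}/A$ coordinates satisfy $|\xi_j|\ge\|\xi\|_\infty/A$, and
$$r=\|\xi\|_\infty\,k\sqrt{\frac{\log p}n}.$$

The constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $M,\bar\sigma,\alpha,A,\zeta,\gamma,\gamma'$.

**Theorem.** *Assume (1) and either (S) or (D).*

*(a) There is an honest interval with $|\mathrm{CI}|\lesssim r$ for every data set.*

*(b) Let $\theta^*=(\beta^*,I,\sigma)\in\Theta(k)$ satisfy $k-\|\beta^*\|_0\ge\max\{2,\zeta k\}$. Then every honest interval has $E_{\theta^*}|\mathrm{CI}|\gtrsim\sigma r$.*

*(c) $L^*(k_1,k)\asymp r$ for all $1\le k_1\le k$. This also holds for $k_1=0$, unless $k=1$ in case (S).*

The main theorem of Cai and Guo [1, Theorem 1] is part (c) in case (S) with $k_1=k$. Part (c) also contains their Theorems 2, 4 and 5. Part (b) contains their pointwise Theorems 3 and 6, whose hypothesis $\|\beta^*\|_0\le(1-\zeta)k-1$ implies ours. In the one degenerate case excluded from (c), the conclusion can fail (Remark 2).

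Cai and Guo assume $k\le c\min\{p^\gamma,n/\log p\}$, and their proofs take $c$ small. This implies (1) when $c\le1/6$. It also implies (1) for any $c$, with $A=\max\{1,c\}$, once $p$ is large. Their Theorems 7 and 8 concern a different model, with $\Sigma$ and $\sigma$ known, and are not treated here.

### Previous proofs

The simplest complete proof I know of is the original one [1].

Its upper bound debiases the scaled Lasso, following Zhang and Zhang [2] and Javanmard and Montanari [3]. It relies on the scaled Lasso theory of Sun and Zhang [4] and the restricted eigenvalue theorem of Raskutti, Wainwright and Yu [5]. It tracks eight high-probability events and truncates the interval to control its expected length.

Its lower bound rotates coordinates, perturbs the joint covariance matrix, and evaluates the $\chi^2$ divergence of a mixture of Gaussian covariance models. It then bounds a hypergeometric moment generating function. Ren, Sun, Zhang and Zhou [6] had earlier obtained the same rate for an entry of a sparse precision matrix.

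Later work has extended the theory. Javanmard and Montanari [7] and Bradic, Fan and Zhu [8] treat known or sparse precision matrices. Xie and Huang [9] treat general loadings, with upper bounds that again rest on Lasso-type error bounds and restricted eigenvalues. Juditsky and Nemirovski [10] avoid design assumptions, but obtain numerically computed risk bounds rather than rates.

One can shorten [1] by using $\bar\sigma$ to tune the ordinary Lasso, or by using best-subset selection. The usual analysis of either still needs an oracle inequality and a uniform lower bound on $\|Xh\|_2/\|h\|_2$ over sparse or nearly sparse $h$.

### What is new

The rates are due to Cai and Guo. The contribution is the proof, which has two simplifications.

1. **The upper bound has no pilot estimator.** We keep the sparse vectors that agree with ordinary least squares on every small superset of their support. Any two such vectors are close by the triangle inequality, so the length bound is deterministic. Coverage reduces to Student-$t$ tails.
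2. **The lower bound is a conditional mean shift.** The alternative adds one vector to a few columns of $X$, and a one-line identity gives its regression coefficients. Shifting one column at a time reduces indistinguishability to the variance of an average of conditionally independent variables. The same construction serves (S) and (D).

No result from the papers above is used in the proof. The argument also gives slightly more than the original. Coverage holds in finite samples, $A$ need not be small, and the nonzero entries of a sparse loading need not be comparable. Part (b) allows $\|\xi\|_0\le Ak$, where [1] requires $\|\xi\|_0\le\zeta k/4$. Our interval enumerates supports, so it is not computationally efficient; the theorem makes no computational claim.

Several ideas are borrowed. The vector $w$ below is the score vector of [3, 1]. Comparing two candidates through a common larger model is in the spirit of Lepski's method [11]. The reduction from intervals to testing follows [12, 1]. The second-moment method is standard in sparse detection [13], and changing one coordinate at a time is the hybrid argument of cryptography [14].

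## 2. The upper bound

Write $U^+$ for the pseudoinverse, so that $U^+\varepsilon$ is the least squares coefficient vector of $\varepsilon$ on $U$. The first lemma is a classical tail bound for Student's $t$.

**Lemma 1.** *Let $U$ be $n\times d$ with i.i.d. $N(0,\Gamma)$ rows, where $\Gamma\succ0$ and $d\le n/2$. Let $\varepsilon$ be independent of $U$, with i.i.d. centred normal entries of variance at most $\sigma_0^2$. For $a\in\mathbb R^d$ and $t>0$,*
$$P\Big(|a^\top U^+\varepsilon|>t\,\sigma_0\sqrt{a^\top\Gamma^{-1}a}\Big)\le(1+t^2)^{-n/4}.$$

*Proof.* By rescaling and a linear change of coordinates in $\mathbb R^d$, we may take $\Gamma=I$, $a=\mathbf e_1$, $\sigma_0=1$ and $\varepsilon\sim N(0,I_n)$. Let $h$ be the component of the first column of $U$ orthogonal to the other columns. Then $\|h\|_2^2\sim\chi^2_{n-d+1}$, and the first least squares coefficient is $h^\top\varepsilon/\|h\|_2^2$. Given $U$, this is $N(0,\|h\|_2^{-2})$. Since $P(|N(0,1)|>x)\le e^{-x^2/2}$, the probability is at most
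$$E\,e^{-t^2\|h\|_2^2/2}=(1+t^2)^{-(n-d+1)/2}\le(1+t^2)^{-n/4}.\qquad\square$$

Define $t(N)>0$ by $t(N)^2=(3N/\alpha)^{4/n}-1$. At $t=t(N)$, the bound in Lemma 1 equals $\alpha/(3N)$. If $\log N\lesssim n$, the inequality $e^x-1\le xe^x$ gives $t(N)^2\lesssim\log(3N/\alpha)/n$. Hence, by (1),
$$\begin{aligned}
R&:=\bar\sigma\sqrt{2kM}\;t\big((2p+1)^{2k}\big)&&\lesssim k\sqrt{(\log p)/n},\\
\lambda&:=M\|\xi\|_2\;t(p)&&\lesssim\|\xi\|_2\sqrt{(\log p)/n},\\
\nu&:=\bar\sigma\sqrt M\,\|\xi\|_2\;t(1)&&\lesssim\|\xi\|_2/\sqrt n .
\end{aligned}$$

**The interval.** Let $w\in\mathbb R^n$ be the vector of least Euclidean norm satisfying
$$\|X^\top w-\xi\|_\infty\le\lambda.\tag2$$
For $T\subseteq\{1,\dots,p\}$, let $\hat\beta^T$ be the least squares fit $X_T^+y$, padded with zeros. Let $B$ be the set of $k$-sparse vectors $b$ such that
$$\|\hat\beta^T-b\|_1\le R\quad\text{for all }T\supseteq\operatorname{supp}b\text{ with }1\le|T|\le2k,\tag3$$
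$$|w^\top(y-Xb)|\le\nu.\tag4$$
Set
$$\mathrm{CI}=\Big[\inf_{b\in B}\xi^\top b,\ \sup_{b\in B}\xi^\top b\Big].$$
If (2) is infeasible or $B$ is empty, set $\mathrm{CI}=\{0\}$. The endpoints are semialgebraic functions of the data, hence measurable.

**Length.** Take distinct $b,b'\in B$. Condition (3) with $T=\operatorname{supp}b\cup\operatorname{supp}b'$ gives $\|b-b'\|_1\le2R$. Therefore $|\mathrm{CI}|\le2R\|\xi\|_\infty$, which is $\lesssim r$ in case (D). By (2) and (4), we also have
$$|\xi^\top(b-b')|\le|w^\top X(b-b')|+\lambda\|b-b'\|_1\le2\nu+2\lambda R,$$
which is $\lesssim r$ in case (S).

**Coverage.** Fix $\theta\in\Theta(k)$. The interval covers $\xi^\top\beta$ whenever $w$ exists and $\beta\in B$. We show that each of the three ways this can fail has probability at most $\alpha/3$.

*(i) Condition (3) fails at $\beta$.* For $T\supseteq\operatorname{supp}\beta$ with $1\le|T|\le2k$, almost surely
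$$\|\hat\beta^T-\beta\|_1=\max_{a\in\{\pm1\}^T}a^\top X_T^+\varepsilon.$$
There are at most $(2p+1)^{2k}$ pairs $(T,a)$, and each has $a^\top(\Sigma_{TT})^{-1}a\le2kM$. Lemma 1 and a union bound give probability at most $\alpha/3$.

*(ii) An oracle vector violates (2).* Put
$$\omega=\xi^\top\Sigma^{-1}\xi\le M\|\xi\|_2^2,\qquad v=X\Sigma^{-1}\xi/\omega,\qquad w_0=v/\|v\|_2^2 .$$
Then $\operatorname{Var}(v_i)=1/\omega$ and $\operatorname{Cov}(X_{ij},v_i)=\xi_j/\omega$. So the $j$th column of $X$ equals $\xi_jv+\varepsilon^{(j)}$, where $\varepsilon^{(j)}$ is independent of $v$ and has i.i.d. centred normal entries of variance at most $M$. Consequently
$$(X^\top w_0-\xi)_j=v^+\varepsilon^{(j)}.$$
Apply Lemma 1 with $U=v$ and take a union bound over $j$. The vector $w_0$ violates (2) with probability at most $\alpha/3$.

*(iii) The vector $w_0$ satisfies (2), but (4) fails at $\beta$.* If $w_0$ satisfies (2), then $w$ exists and $\|w\|_2\le\|w_0\|_2$. Given such an $X$, both $w^\top\varepsilon$ and $w_0^\top\varepsilon=v^+\varepsilon$ are centred normal, and the first has no larger variance. So this event has probability at most $P(|v^+\varepsilon|>\nu)$, which is at most $\alpha/3$ by Lemma 1.

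This proves part (a). $\square$

## 3. The lower bound

Write $\mathrm{TV}(P,Q)=\sup_F|P(F)-Q(F)|$. For random elements, $\mathrm{TV}$ denotes the distance between their laws.

**Lemma 2.** *Let $W$ be an $n\times\ell$ standard Gaussian matrix, independent of a random element $V$. Let $z$ be a function of $V$ whose $n$ entries are i.i.d. centred normal with variance at most $2$. Form $W'$ by adding $\rho z$ to $s$ columns of $W$, where $\rho^2\le1/8$ and the set of $s$ columns is chosen uniformly, independently of $(V,W)$. Then*
$$\mathrm{TV}\big((V,W'),(V,W)\big)\le\frac s2\sqrt{\frac{e^{4n\rho^2}-1}{\ell-s+1}}.$$

*Proof.* First let $s=1$. The likelihood ratio is the average $\bar L$ of
$$L_j=\exp\big(\rho z^\top W_j-\rho^2\|z\|_2^2/2\big),\qquad j=1,\dots,\ell.$$
Given $V$, these variables are independent, with mean $1$ and variance $e^{\rho^2\|z\|_2^2}-1$. Also
$$E\,e^{\rho^2\|z\|_2^2}\le(1-4\rho^2)^{-n/2}\le e^{4n\rho^2}.$$
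Hence $\mathrm{TV}=\frac12E|\bar L-1|\le\frac12\sqrt{(e^{4n\rho^2}-1)/\ell}$.

For general $s$, choose and shift the columns one at a time. Condition on the first $i<s$ chosen indices, and regard those shifted columns as part of $V$. The other $\ell-i$ columns are still standard Gaussian and independent of this enlarged $V$. So the case $s=1$, with $\ell-i\ge\ell-s+1$ columns, bounds the change in law caused by the next shift. Averaging over the conditioned indices preserves this bound. Sum over the $s$ steps using the triangle inequality. $\square$

### Reduction to testing

Put $\eta=\frac12-\alpha$. Let $Q$ be a mixture of laws $P_\theta$, each with $\theta\in\Theta(k)$ and $\xi^\top\beta\ge\xi^\top\beta^*+\Delta$. For every honest interval,
$$\mathrm{TV}(Q,P_{\theta^*})\le\eta\quad\Longrightarrow\quad E_{\theta^*}|\mathrm{CI}|\ge\eta\Delta.\tag5$$
Indeed, the upper endpoint is at least $\xi^\top\beta^*+\Delta$ with $Q$-probability at least $1-\alpha$, hence with $P_{\theta^*}$-probability at least $\frac12$. The lower endpoint exceeds $\xi^\top\beta^*$ with $P_{\theta^*}$-probability at most $\alpha$. Thus $P_{\theta^*}(|\mathrm{CI}|\ge\Delta)\ge\eta$.

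### Proof of (b)

Permuting coordinates and changing their signs preserves the problem, so assume $\xi_1\ge\dots\ge\xi_p\ge0$. Put
$$s=\Big\lfloor\frac{k-\|\beta^*\|_0}2\Big\rfloor,\qquad H=(\xi_1^2+\dots+\xi_s^2)^{1/2},\qquad u=\frac{(\xi_1,\dots,\xi_s,0,\dots,0)^\top}H .$$
Then $\zeta k/3\le s\le k$, $\|u\|_2=1$ and $\xi^\top u=H\ge\|\xi\|_\infty$. In case (S), we also have $H^2\ge\frac{s}{Ak}\|\xi\|_2^2\gtrsim\|\xi\|_2^2$.

Under $\theta^*$, the data are $(X,\,X\beta^*+\sigma g)$, where $X$ and $g\in\mathbb R^n$ have independent standard normal entries.

**Step 1: shift the noise.** Let $\rho_0=\eta/(2\sqrt n)$. Replacing $g$ by $g+\rho_0Xu$ gives data with parameter $(\beta^*+\sigma\rho_0u,I,\sigma)\in\Theta(k)$. Apply Lemma 2 to the single column $W=g$, with $V=X$ and $z=Xu$. The distance from $P_{\theta^*}$ is at most $\frac12(e^{\eta^2}-1)^{1/2}\le\eta$. By (5),
$$E_{\theta^*}|\mathrm{CI}|\gtrsim\sigma H/\sqrt n.\tag6$$
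If $p$ is bounded by a constant, then so is $k$, and $r\lesssim H/\sqrt n$. In that case (6) proves (b). From now on we may therefore assume that $p$ exceeds a large constant.

**Step 2: shift the design.** Put
$$m=\Big\lceil\frac{p^{\gamma'}}A\Big\rceil,\qquad\kappa=\frac18\min\Big\{\gamma'-2\gamma,\ \frac{(1-M^{-1/2})^2}A\Big\},\qquad\rho=\sqrt{\frac{\kappa\log p}n},\qquad\tau=s\rho^2 .$$
By (1), $\rho^2\le\tau\le(1-M^{-1/2})^2/8$, and $4s\le m\le p$ for large $p$.

Let $\delta=\rho\mathbf 1_S$, where $S$ is an independent, uniformly random $s$-subset of $J=\{s+1,\dots,m\}$. Then $\|\delta\|_2^2=\tau$ and $u^\top\delta=0$. Define new data by
$$X'=X+(g-Xu)\,\delta^\top,\qquad y'=X'\beta^*+\sigma g .$$

*The shift is hard to detect.* Apply Lemma 2 with $W=X_J$, $V=(X_{J^c},g)$ and $z=g-Xu$. The vector $z$ is a function of $V$ because $u$ vanishes on $J$. The new and old data are the same function of $(V,W')$ and $(V,W)$, respectively. Hence
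$$\mathrm{TV}\big((X',y'),(X,y)\big)\le\frac{s\,p^{2\kappa}}{2\sqrt{m-2s+1}}\lesssim p^{\gamma+2\kappa-\gamma'/2}\le p^{-2\kappa}.$$
The distance is therefore at most $\eta$ for large $p$.

*For each fixed $\delta$, the new data follow a model in $\Theta(k)$.* Since $X'(\delta+\tau u)=X\delta+\tau g$, we have
$$y'=X'\beta'+\varepsilon',\qquad\beta'=\beta^*+\frac{\sigma(\delta+\tau u)}{1+\tau},\qquad\varepsilon'=\frac{\sigma(g-X\delta)}{1+\tau}.\tag7$$
The rows of $(X',\varepsilon')$ are i.i.d. centred Gaussian vectors. Write $x$ and $x'=x+(g_1-u^\top x)\delta$ for the first rows of $X$ and $X'$. There are three things to check.

- **Noise.** We have $E[x'(g_1-\delta^\top x)]=-\delta+\delta=0$, so $\varepsilon'$ is independent of $X'$. Its entries have variance $\sigma^2/(1+\tau)\le\bar\sigma^2$.
- **Design.** For a unit vector $a$, the triangle inequality in $L^2$ shows that the standard deviation of $a^\top x'$ differs from $1$ by at most $\sqrt{2\tau}\le1-M^{-1/2}$. It therefore lies in $[M^{-1/2},M^{1/2}]$.
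- **Sparsity.** We have $\|\beta'\|_0\le\|\beta^*\|_0+2s\le k$.

*The functional moves.* By (7),
$$\xi^\top(\beta'-\beta^*)=\frac{\sigma(\xi^\top\delta+\tau H)}{1+\tau}\ge\frac\sigma2\big(s\rho\,\xi_m+s\rho^2H\big).$$
So (5) gives
$$E_{\theta^*}|\mathrm{CI}|\gtrsim\sigma\Big(\xi_m\,k\sqrt{\frac{\log p}n}+H\,\frac{k\log p}n\Big).\tag8$$

In case (D), $\xi_m\ge\|\xi\|_\infty/A$, and the first term of (8) gives the result. In case (S), $H\gtrsim\|\xi\|_2$, and the second term together with (6) gives the result. This proves (b). $\square$

### Proof of (c)

The upper bound follows from (a). For $k\ge2$, the lower bound is (b) with $\beta^*=0$ and $\sigma=\bar\sigma$.

For $k=1$, run Steps 1 and 2 with $s=1$, $u=\mathbf e_1$ and $\sigma=\bar\sigma$. Only the sparsity checks change.

- In case (S), where $k_1=1$, take $\beta^*=-\sigma\tau u/(1+\tau)$. The alternatives are a multiple of $u$ in Step 1 and $\sigma\delta/(1+\tau)$ in Step 2. All these vectors are $1$-sparse.
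- In case (D), take $\beta^*=0$ and replace $u$ by $0$ in Step 2. The alternatives are again $1$-sparse, and only the unused second term of (8) is lost.

This completes the proof of the theorem. $\square$

## 4. Two remarks

**Remark 1 (the interval need not know $\bar\sigma$).** Let $\mathrm{RSS}_S$ be the residual sum of squares of $y$ on $X_S$. For a constant $K$, put
$$\hat\sigma^2=\frac Kn\min_{|S|\le k}\mathrm{RSS}_S.$$
Taking $S=\operatorname{supp}\beta$ shows that $E\hat\sigma^2\le K\sigma^2$.

Each $\mathrm{RSS}_S$ is at least $\mathrm{RSS}_{S\cup\operatorname{supp}\beta}\sim\sigma^2\chi_d^2$, with $d\ge n/2$. Markov's inequality applied to $e^{-K\chi_d^2/2}$ gives
$$P(\chi_d^2<n/K)\le e^{n/2}(1+K)^{-n/4}.$$
There are at most $p^{2k}\le e^{2An}$ sets $S$. So $P(\hat\sigma<\sigma)\le\alpha/2$ for a large enough $K=K(A,\alpha)$.

Now use the construction of Section 2 with $\alpha/2$ in place of $\alpha$ and $\hat\sigma$ in place of $\bar\sigma$. The coverage proof applies with the true $\sigma$ in that role, and $B$ only grows when the value is increased. The new interval is therefore honest, and $E_\theta|\mathrm{CI}|\lesssim\sigma r$ for every $\theta\in\Theta(k)$. Thus (b) is sharp, including the factor $\sigma$.

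**Remark 2 (the exclusion in (c) is necessary).** Let $k=1$ and $\xi=\mathbf e_1$, and let $\hat b$ be the least squares slope of $y$ on the first column of $X$. Consider the interval $[-|\hat b|-\nu,\ |\hat b|+\nu]$.

If $\beta_1=0$, it always covers. Otherwise $\beta=\beta_1\mathbf e_1$, and Lemma 1 gives coverage. At $\beta=0$, we have $E\hat b^2\le\bar\sigma^2M/(n-2)$. Hence $L^*(0,1)\lesssim n^{-1/2}$, which is $o(r)$ when $\log p\gg\sqrt n$. So [1, Theorem 2] must also be read as excluding this case.
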